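\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pm}{(\mathrm{P}_m)}
\newcommand{\Dm}{(\mathrm{D}_m)}
\newcommand{\Km}{\bar{K}_{\leqslant m}}
\newcommand{\Kmm}{\bar{K}_{\leqslant m'}}
\newcommand{\bK}{\breve{K}}

\title[Ramification of varieties and Hilbert's tenth problem]
{Ramification of varieties over local fields\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The infimum of the ramification breaks of the extensions of a local field
over which a given scheme has an integral point is shown to be the threshold
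of an infinitesimal lifting property over an algebraically closed field.
Hence this number is computable. It also follows that Hilbert's tenth problem
over the maximal extension of $\Q_p$ with ramification bounded by $m$ is
Turing equivalent to $m$ for all but countably many $m>1$, and is decidable
for a dense set of $m>1$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $K$, complete for a discrete valuation $v$, whose residue field
$k$ is perfect of characteristic $p>0$. The characteristic of $K$ may be $0$
or $p$. Let $\pi$ be a uniformizer, with $v(\pi)=1$. For a finite separable
extension $E/K$, let $u_{E/K}$ be the largest upper ramification break of its
Galois closure. We use the numbering of \cite{Fon}, in which $E/K$ is tame
exactly when $u_{E/K}\le1$. For a real number $m\ge1$, the extensions with
$u_{E/K}\le m$ fill out a Galois extension $\Km$ of $K$.

Fontaine \cite{Fon} attached to a finite Galois extension $L/K$ a property
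$\Pm$, concerning approximate points of $\Spec\cO_L$, and Yoshida \cite{Yos}
proved that its threshold is $u_{L/K}$. This tells us when a scheme of
relative dimension zero has a point over $\Km$. In this paper we treat the
same question in every dimension.

Let $X$ be an $\cO_K$-scheme of finite type. It is convenient to allow $X$ to
be \emph{marked} by a constructible subset $S$ of its special fiber. For a
local $\cO_K$-algebra $B$ in which $\pi$ is not a unit, $X(B)$ then means the
set of $B$-points which send the closed point into $S$. An unmarked scheme is
marked by its whole special fiber. We put
\[ u_X:=\inf\{m\ge1\mid X(\cO_{\Km})\ne\emptyset\}\in[1,\infty]. \]
For $X$ proper and unmarked, this measures how much ramification is needed to
give the variety $X_K$ a rational point. The infimum need not be attained,
and it may be approached only by points whose degrees tend to infinity
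(Prop.\ \ref{example}).

Let $C$ be the completion of an algebraic closure of $K$, let $R$ be the tilt
of $\cO_C$, and choose $\varpi\in R$ with $\varpi^\sharp=\pi$. Let $A$ be the
$\pi$-adic completion of $W(R)\otimes_{W(k)}\cO_K$. For a rational number
$m\ge1$ and an integer $n\ge1$, we put
\[ A_m:=A[Z]/(\pi-[\varpi]-[\varpi^m]Z),\qquad
   \Lambda_{m,n}:=A_m/(Z^n,\pi^n). \]
The ring $\Lambda_{m,n}$ is a nilpotent thickening of $\cO_C/\pi^n$. One
should think of $Z$ as a coordinate on the disc of radius $|\pi|^m$ around the
point of the Fargues--Fontaine curve given by $C$. We consider the following
property of $X$:
\begin{quote}
\begin{itemize}
\item[$\Dm$] \emph{The set $X(\Lambda_{m,n})$ is non-empty for every $n\ge1$.}
\end{itemize}
\end{quote}
It involves neither a Galois group nor a finite extension of $K$. Let $m_X$ be
the infimum of the rational numbers $m\ge1$ for which it is true. Our main
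result is:

\begin{theorem}\label{Main}
For every marked $\cO_K$-scheme $X$ of finite type, we have $u_X=m_X$.
More precisely, let $m\ge1$ be rational.

\noindent
$\mathrm{(i)}$ If $X(\cO_{\Km})\ne\emptyset$, then $\Dm$ is true.

\noindent
$\mathrm{(ii)}$ If $\Dm$ is true, then $X(\cO_{\Kmm})\ne\emptyset$ for every
real number $m'>m$.
\end{theorem}

For (ii), we descend a point of $X(\Lambda_{m,n})$ to an arithmetic surface.
The surface may have very large wild ramification, but it always contains a
horizontal curve whose break is only slightly larger than $m$.

Suppose now that $k$ is finite, and fix a global field $K_0$ which is dense in
$K$ and contains $\pi$. The inputs of all algorithms have their coefficients
in $K_0\cap\cO_K$.

\begin{theorem}\label{Computable}
There is an algorithm which, given $X$ with $u_X<\infty$, computes $u_X$ to
any prescribed precision.
\end{theorem}

Let $\Sigma$ be the countable set of the numbers $u_X$, where $X$ is defined
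over $K_0\cap\cO_K$.

\begin{theorem}\label{Hilbert}
Let $m>1$ be a real number outside $\Sigma$. Then each of the following
problems is Turing equivalent to $m$, and hence is decidable if and only if
$m$ is computable:

\noindent
$\mathrm{(i)}$ solvability of systems of polynomial equations in the valuation
ring of $\Km$;

\noindent
$\mathrm{(ii)}$ when $\operatorname{char}K=0$, solvability of such systems in
the field $\Km$;

\noindent
$\mathrm{(iii)}$ when $\operatorname{char}K=0$, the existential theory of the
valued field $\Km$.

\noindent
Moreover, every open interval in $(1,\infty)$ contains a computable number
outside $\Sigma$.
\end{theorem}

There is an analogue for the field of all algebraic numbers whose ramification
at $p$ is bounded by $m$ (Cor.\ \ref{global}).

The closest earlier result is due to Colmez \cite{Col08}. He showed that a
filtration of $B_{\mathrm{dR}}^+$ by radius of convergence induces the
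ramification filtration on $\bar K$. This is essentially Theorem \ref{Main}
for $X=\Spec\cO_L$, and (i) reduces at once to that case. Related descriptions
of the breaks of finite extensions are found in \cite{Del}, \cite{AS} and
\cite{SY}. The new assertion is (ii) in positive dimension.

The fields $\Km$ with $m>1$ lie outside the classes for which
Ax--Kochen--Ershov principles are available in mixed characteristic. They are
infinitely ramified. They have value group $\Q$ and algebraically closed
residue field without being algebraically closed, so they are not tame in the
sense of \cite{Kuh}. They are not deeply ramified \cite{CG}, so the
perfectoid methods of \cite{Kar1} and \cite{JK} do not apply. For $m=1$, Kartas
\cite{Kar2} proved existential decidability assuming resolution of
singularities over $\cO_K$, as Denef and Schoutens \cite{DS} had done for
$\mathbb{F}_p((t))$; see also \cite{ADF}. Our results are unconditional. The
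only resolution theorem used is Hironaka's, for the generic fiber.

Theorem \ref{Hilbert} falls short of a complete answer. The set $\Sigma$
contains all rational numbers greater than $1$, and we obtain no algorithm for
those $m$, nor for $m=1$. We expect a finite $u_X$ to be always rational, but
we do not prove it.

Section 2 studies the rings $\Lambda_{m,n}$ and proves Theorem \ref{Main} (i).
Section 3 constructs extensions with small breaks and proves Theorem
\ref{Main} (ii), with an error term when $X_K$ is smooth. Section 4 contains
the algorithms. A recursion-theoretic fact used there is proved in the
Appendix.

\bigskip\noindent
\emph{Convention and Notation.}
All algebraic extensions of $K$ are taken inside $C$, and $v$ also denotes the
valuation of $C$. The residue field of $C$ is $\bar k$. For a subfield
$E\subset C$ and a real number $r>0$, we write $\cO_E$ for the valuation ring
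and $\cO_E/\fa^r$ for its quotient by $\{x\mid v(x)\ge r\}$. Let $\bK$ be the
completion of the maximal unramified extension of $K$, and put
$\cO:=\cO_{\bK}$. Every finite separable extension of $\bK$ has the form
$E\bK$ with $E/K$ finite separable, and $u_{E\bK/\bK}=u_{E/K}$ if $E/K$ is
ramified. For a polynomial $F$, we define $F_j$ by
$F(T+Y)=\sum_jF_j(T)Y^j$.

\section{Ramification theory via $\Dm$}
We begin with some standard facts (\cite{FF}; \cite{Sch}, Sect.\ 3). The ring
$R=\varprojlim_{x\mapsto x^p}\cO_C$ is a perfect $\bar k$-algebra, and a
valuation ring for $v(x):=v(x^\sharp)$. Its fraction field is the completion of
an algebraic closure of $\bar k((\varpi))$. We fix a compatible system of
powers $\varpi^r$ $(r\in\Q)$. The $\cO$-algebra $A$ is a $\pi$-adically
complete domain with $A/\pi=R$, and each of its elements has an expansion
$\sum_{i\ge0}[x_i]\pi^i$. The rule $[x]\mapsto x^\sharp$ defines a surjection
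of $\cO$-algebras $\theta:A\to\cO_C$, whose kernel is generated by
$\xi:=\pi-[\varpi]$. When $\operatorname{char}K=p$, we simply have $R=\cO_C$,
and $A$ is a power series ring in one variable over $R$.

Let $\hat A_m$ be the $Z$-adic completion of $A_m$. Since $A_m/Z=\cO_C$, the
rings $\hat A_m$ and $\Lambda_{m,n}$ are local with residue field $\bar k$. In
these rings we have
\begin{equation}\label{unit}
\xi=[\varpi^m]Z,\qquad
\pi=[\varpi]\,(1+[\varpi^{m-1}]Z)=[\varpi]\cdot(\text{a unit}).
\end{equation}
For $m'\ge m$, the substitution $Z\mapsto[\varpi^{m'-m}]Z$ gives a local
homomorphism $\Lambda_{m,n}\to\Lambda_{m',n}$. Thus $\Dm$ implies
$(\mathrm{D}_{m'})$.

Let $L\ne\bK$ be a finite Galois extension of $\bK$, with a uniformizer
$\alpha$ whose minimal polynomial is $P$. By \cite{Fon}, Prop.\ 1.3, we have
\begin{equation}\label{break}
u_{L/\bK}=v(P'(\alpha))+i,\qquad i:=\max_{\alpha'\ne\alpha}v(\alpha-\alpha'),
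\end{equation}
where $\alpha'$ runs through the other roots of $P$. The next proposition is a
form of one half of the theorem of \cite{Col08}. We give a proof which works
in both characteristics.

\begin{proposition}\label{embedding}
Let $m\ge1$ be rational, and let $L/\bK$ be a finite Galois extension with
$u_{L/\bK}\le m$. Then the inclusion $\cO_L\subset\cO_C$ lifts to an
$\cO$-algebra homomorphism $\cO_L\to\hat A_m$.
\end{proposition}
\begin{proof}
We may assume $d:=[L:\bK]>1$. Let $\alpha$, $P$ and $i$ be as above, so that
$\cO_L=\cO[T]/(P)$. Choose $a\in R$ with $a^\sharp=\alpha$. As $P([a])$ lies in
the kernel of $\theta$, we have $P([a])=[\varpi^m]Z\epsilon_0$ with
$\epsilon_0\in A$.

Let $j\ge1$ be such that $P_j\ne0$, and put $v_j:=v(P_j(\alpha))$. Since
$\deg P_j<d$, the non-zero monomials of $P_j$ have distinct valuations at
$\alpha$. By \eqref{unit}, a monomial of valuation $r$ at $\alpha$ takes at
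$[a]$ the value $[\varpi^r]$ times a unit of $\hat A_m$. Hence
$P_j([a])=[\varpi^{v_j}]\epsilon_j$ with $\epsilon_j$ a unit. The factorization
\[ P(\alpha+Y)=P'(\alpha)\,Y\prod_{\alpha'\ne\alpha}
   \Bigl(1+\frac{Y}{\alpha-\alpha'}\Bigr) \]
shows that $v_j\ge v_1-(j-1)i$. Put $s:=m-v_1$. We have $s\ge i$ by
\eqref{break}, so that $r_j:=v_j+js-m=v_j-v_1+(j-1)s\ge0$. Now
\[ P([a]+[\varpi^s]Y)=[\varpi^m]\Bigl(\epsilon_0Z+\epsilon_1Y+
   \sum_{j\ge2,\ P_j\ne0}[\varpi^{r_j}]\epsilon_jY^j\Bigr). \]
By Hensel's lemma for the ideal $(Z)$, the polynomial in parentheses has a root
in $Z\hat A_m$. This gives a root of $P$ in $\hat A_m$ which lifts $\alpha$.
\end{proof}

A point of $X(\cO_{\Km})$ is defined over a finite Galois extension whose break
is at most $m$, and the homomorphism just constructed is local. This proves
Theorem \ref{Main} (i).

For the converse we need to approximate $A$ by polynomial rings in one
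variable.

\begin{lemma}\label{onevariable}
Let $n\ge1$, and let $\Phi$ be a finite subset of $A/(\pi^n,[\varpi^n])$. Then
there are an integer $e\ge1$ and an element $t\in R$ with $v(t)=1/e$ such that
the homomorphism $\cO[U]\to A$, $U\mapsto[t]$, has the following properties:

\noindent
$\mathrm{(i)}$ The induced map $\cO[U]/(\pi^n,U^j)\to A/(\pi^n,[t]^j)$ is
injective for every $j\ge1$.

\noindent
$\mathrm{(ii)}$ For $j=en$, its image contains $\Phi$.
\end{lemma}
\begin{proof}
Write each element of $\Phi$ as $\sum_{i<n}[x_i]\pi^i$, and put $Q:=p^{n-1}$.
The finitely many elements $x_i^{1/Q}$ are congruent modulo $\varpi^n$ to
integers of a single finite extension of $\bar k((\varpi))$. Write this
extension as $\bar k((t))$, with $v(t)=1/e$. For each $x_i$ there is then a
polynomial $g\in\cO[U]$ such that $[x_i^{1/Q}]\equiv g([t])$ modulo $\pi$ in
the ring $A/[\varpi^n]$. As $p\in\pi\cO$, raising to the $Q$th power gives
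$[x_i]\equiv g([t])^Q$ modulo $\pi^n$ in that ring. This proves (ii).

The ring $A/[t]^j$ has no $\pi$-torsion. Indeed, if $\pi x=[t]^jy$, then
$y\in\pi A$ because $R$ is a domain, and so $x\in[t]^jA$. The map
$\cO[U]/U^j\to A/[t]^j$ reduces modulo $\pi$ to the injection
$\bar k[t]/t^j\to R/t^j$. By induction on $n$, it is injective modulo $\pi^n$.
\end{proof}

\section{Ramification breaks}
Recall that a finite Galois extension $L/\bK$ has Fontaine's property
$(\mathrm{P}_r)$ if $L$ embeds into every algebraic extension $E'/\bK$ which
admits an $\cO$-algebra homomorphism $\cO_L\to\cO_{E'}/\fa^r$. By \cite{Yos},
Prop.\ 3.3, this property implies $u_{L/\bK}\le r$. From it we recover the
following known bound for extensions which need not be Galois
(\emph{cf}.\ \cite{Del}, Appendice).

\begin{lemma}\label{nonGalois}
Let $P\in\cO[T]$ be a separable Eisenstein polynomial with roots
$w=w_1,\dots,w_d$, where $d\ge2$. Put $E:=\bK(w)$ and
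$i:=\max_{j\ne1}v(w-w_j)$. Then $u_{E/\bK}\le v(P'(w))+i$.
\end{lemma}
\begin{proof}
Let $L$ be the splitting field of $P$, and let $r>v(P'(w))+i$. Note that $r>1$.
It suffices to check $(\mathrm{P}_r)$ for $L$. Let
$\eta:\cO_L\to\cO_{E'}/\fa^r$ be given. A power of a uniformizer of $L$ is
$\pi$ times a unit, and $r>1$. Hence $\eta$ preserves all valuations smaller
than $r$.

Let $\beta_j\in\cO_{E'}$ lift $\eta(w_j)$, and let $w_{\tau(j)}$ be a root of
$P$ nearest to $\beta_j$. For $l\ne\tau(j)$ we have
$v(\beta_j-w_l)\le v(w_{\tau(j)}-w_l)$. Therefore
\[ r\le v(P(\beta_j))\le v(\beta_j-w_{\tau(j)})+v(P'(w)). \]
Thus $v(\beta_j-w_{\tau(j)})>i$, and $w_{\tau(j)}\in E'$ by Krasner's lemma.
For $j\ne l$ we have $v(\beta_j-\beta_l)=v(w_j-w_l)\le i$, so $\tau$ is
injective. Hence $E'$ contains all the roots of $P$.
\end{proof}

The next lemma provides the horizontal curves mentioned in the Introduction.
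The point is that the bound on the break does not depend on $e$, $G$ or $H$.
The idea of adding a small separable term to a high $p$-power also appears in
Colmez's proof that $\bar K$ is dense in $B^+_{\mathrm{dR}}$ \cite{Col12}.

\begin{lemma}\label{curve}
Let $m\ge1$, $0<\delta\le1$ and $m'>m+\delta$. Let $e$ be a positive integer
such that $me$ is an integer. Let $G=U^eG_0$ and $H=U^{me}H_0$, where
$G_0,H_0\in\cO[U]$ have unit constant terms. Then there are a finite separable
extension $E/\bK$ with $u_{E/\bK}<m'$ and elements $y,z\in\cO_E$ such that
\[ G(y)+H(y)z=\pi,\qquad v(y)=1/e,\qquad v(z)\ge\delta. \]
\end{lemma}
\begin{proof}
Choose a power $q_0>1$ of $p$ so large that
\begin{equation}\label{q0}
\Bigl(m+\delta+\frac2{q_0}\Bigr)\frac{q_0}{q_0-1}<m'.
\end{equation}
Choose a power $q>q_0$ of $p$ with $v(q/q_0)\ge m+2$; this is no condition when
$\operatorname{char}K=p$. Put $d:=eq$. Choose an integer $c$ prime to $p$ with
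$\delta d\le c<\delta d+2$, and put $\mu:=m+c/d$. Then $\mu\le m+2$ and
$\mu\le m+\delta+2/q_0$. Moreover, $\mu d=meq+c$ is an integer which is prime
to $p$ and larger than $d$. Consider
\[ F(T):=G(T^q)+H(T^q)\,T^c-\pi. \]
Its constant term is $-\pi$, and its reduction modulo $\pi$ has order $d$ at
$T=0$. By the Weierstrass preparation theorem, $F$ is the product of a unit of
$\cO[[T]]$ and an Eisenstein polynomial $P$ of degree $d$. Let $w$ be a root of
$P$, and put
\[ E:=\bK(w),\qquad y:=w^q,\qquad z:=w^c. \]
Since $v(w)=1/d$, the three required relations hold. It remains to prove that
$E/\bK$ is separable and to bound its break.

Let $1\le j<q_0$. For $l\ge1$, the integer
$\binom{ql}{j}=\frac{ql}{j}\binom{ql-1}{j-1}$ is divisible by $q/q_0$. Hence
$G(T^q)$ contributes to $F_j(w)$ a term of valuation at least $\mu$. The
polynomial $H(T^q)T^c$ is divisible by $T^{\mu d}$, so it contributes a term of
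valuation at least $\mu-j/d$. For $j=1$ this valuation is exactly $\mu-1/d$,
because $\mu d$ and the coefficient of $T^{\mu d}$ are units. We obtain
\[ v(F_1(w))=\mu-\frac1d,\qquad
   v(F_j(w))\ge\begin{cases}\mu-j/d&(2\le j<q_0),\\ 0&(j\ge q_0).\end{cases} \]
In particular $v(P'(w))=\mu-1/d$, and $P$ is separable.

Let $w'\ne w$ be another root of $P$. Then
$\sum_{j\ge1}F_j(w)(w'-w)^{j-1}=0$, so for some $j\ge2$ we have
$(j-1)v(w'-w)\le v(F_1(w))-v(F_j(w))$. This gives $v(w'-w)\le1/d$ if $j<q_0$,
and $v(w'-w)\le\mu/(q_0-1)$ if $j\ge q_0$. By Lemma \ref{nonGalois} and
\eqref{q0},
\[ u_{E/\bK}\le\mu-\frac1d+\max\Bigl\{\frac1d,\frac{\mu}{q_0-1}\Bigr\}
   \le\frac{\mu q_0}{q_0-1}<m'. \qedhere \]
\end{proof}

We can now exchange precision in $Z$ for precision in $\pi$.

\begin{proposition}\label{specialization}
Let $m\ge1$ be rational, and suppose $X(\Lambda_{m,n})\ne\emptyset$. Let
$0<\delta\le1$ and $m'>m+\delta$, and put $L:=\Kmm$. Then
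$X(\cO_L/\fa^{n\delta})\ne\emptyset$.
\end{proposition}
\begin{proof}
As $\Lambda_{m,n}$ is local, we may assume that $X$ is affine, given by
equations $f_1,\dots,f_s$ over $\cO_K$. Lift the coordinates of the given point
to a tuple $x$ of elements of $A[Z]$. Put $\bar A:=A/(\pi^n,[\varpi^n])$. In
$\bar A[Z]$ there are identities
\begin{equation}\label{identity}
f_j(x)=g_j\cdot(\pi-[\varpi]-[\varpi^m]Z)+h_jZ^n\qquad(1\le j\le s).
\end{equation}
Choose an integer $e_0\ge2$ such that $me_0$ is an integer. Apply Lemma
\ref{onevariable} to the set consisting of $[\varpi^{1/e_0}]$ and the
coefficients of $x$, $g_j$ and $h_j$. We obtain $t$ and $e$, and a subring
\[ B:=\cO[U]/(\pi^n,U^{en})\subset\bar A \]
such that \eqref{identity} is an identity in $B[Z]$.

Let $D\in\cO[U]$ represent $[\varpi^{1/e_0}]$. Reducing modulo $\pi$ and
comparing valuations in $R/\varpi^n$, we see that $e/e_0$ is an integer, equal
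to the order of $D\bmod\pi$ at $U=0$. Since $[\varpi^{1/e_0}]$ is divisible by
$[t]^{e/e_0}$ in $A$, Lemma \ref{onevariable} (i) shows that
$D\in(\pi^n,U^{e/e_0})$. We may therefore take $D=U^{e/e_0}D_0$ with $D_0(0)$ a
unit. The polynomials $G:=D^{e_0}$ and $H:=D^{me_0}$ represent $[\varpi]$ and
$[\varpi^m]$, and satisfy the hypotheses of Lemma \ref{curve}. Let $E$, $y$ and
$z$ be given by that lemma.

Since $v(\pi^n)=v(y^{en})=n\ge n\delta$, there is an $\cO$-algebra homomorphism
\[ B[Z]\to\cO_E/\fa^{n\delta},\qquad U\mapsto y,\quad Z\mapsto z. \]
It kills $Z^n$ and $\pi-G(U)-H(U)Z$. By \eqref{identity}, it sends $x$ to a
common zero of the $f_j$. This zero and the original point have the same
reduction over $\bar k$, namely the one obtained from $x$ by setting
$\pi=U=Z=0$. So the marking is respected. Finally, $E$ lies in the closure of
$L$ in $C$, because $u_{E/\bK}<m'$. Hence
$\cO_E/\fa^{n\delta}\subset\cO_L/\fa^{n\delta}$.
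\end{proof}

To pass from approximate points to true ones, we use the following extension of
Greenberg's theorem:

\begin{proposition}[\cite{MB12}, Thm.\ 1.2]\label{approximation}
Let $L$ be a henselian field with a non-trivial real valuation, whose
completion is separable over $L$. Let $Y$ be an $\cO_L$-scheme of finite
presentation. Then there is a number $r>0$ such that every point of
$Y(\cO_L/\fa^r)$ has the same reduction as some point of $Y(\cO_L)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main} $\mathrm{(ii)}$]
Put $L:=\Kmm$, and choose $0<\delta\le1$ with $m+\delta<m'$. By Proposition
\ref{specialization}, $X(\cO_L/\fa^{n\delta})$ is non-empty for every $n$. By
Proposition \ref{approximation}, it only remains to see that the completion
$\hat L$ is separable over $L$ when $\operatorname{char}K=p$.

We have $L^{1/p}=L(\pi^{1/p})$, so we must show that $\pi$ is not a $p$th power
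in $\hat L$. If it were, there would be a finite Galois extension $E\subset L$
of $K$ and $y\in\cO_E$ with $v(\pi-y^p)>m'+1$. Write $\cO_E=k'[[s]]$. The
different of $E/K$ is generated by $d\pi/ds=d(\pi-y^p)/ds$, which has valuation
greater than $m'$. This contradicts \eqref{break}.
\end{proof}

When the generic fiber is smooth, a single ring $\Lambda_{m,n}$ already locates
$u_X$ up to an error $O(1/n)$. Put
$m_{X,n}:=\inf\{m\in\Q_{\ge1}\mid X(\Lambda_{m,n})\ne\emptyset\}$.

\begin{proposition}\label{rate}
If $X_K$ is smooth over $K$, there is an integer $h\ge1$ such that
\[ m_{X,n}\le u_X\le m_{X,n}+h/n\qquad\text{for all }n\ge h. \]
\end{proposition}
\begin{proof}
Cover $X$ by finitely many affine charts. On each of them, the Jacobian ideal
of \cite{Elk} contains a fixed power $\pi^b$. Put $h:=2b+1$. By Newton's lemma
(\cite{Elk}, Lem.\ 1), for every finite extension $E/K$, each point of
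$X(\cO_E/\fa^h)$ has the same reduction as a point of $X(\cO_E)$. The second
inequality now follows from Proposition \ref{specialization} with $\delta=h/n$.
The first follows from Theorem \ref{Main} (i).
\end{proof}

The next proposition shows that one cannot take $m'=m$ in Theorem \ref{Main}
(ii), and that $u_X$ cannot be read off from the points of bounded degree.

\begin{proposition}\label{example}
Let $a=r/s>1$ with $r,s$ positive integers, and let $q$ be a power of $p$ with
$v(q)\ge a$. Let $X$ be the affine scheme $(\pi-y^q)^s=\pi^rz$. Then
$(\mathrm{D}_a)$ is true and $u_X=a$. If $E/K$ is a finite Galois extension
with ramification index $e$ and $X(\cO_E)\ne\emptyset$, then
$u_{E/K}\ge a+1/e$.
\end{proposition}
\begin{proof}
For $y=[\varpi^{1/q}]$, we have $(\pi-y^q)^s=[\varpi^r]Z^s\in\pi^r\hat A_a$ by
\eqref{unit}. Thus $(\mathrm{D}_a)$ is true, and $u_X\le a$ by Theorem
\ref{Main}.

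Suppose $y\in\cO_E$ satisfies $v(\pi-y^q)\ge a$. Then $v(y)=1/q$, so $E/K$ is
wildly ramified. Let $\alpha$, $P$ and $i$ be as in \eqref{break} for
$E\bK/\bK$. Wildness gives $i\ge2/e$. Write $y=Y(\alpha)$ and
$\pi-y^q=\alpha^NW(\alpha)$, with $Y,W\in\cO[T]$, $Y(0)=0$ and $N\ge ae$. The
polynomial $F:=\pi-Y^q-T^NW$ vanishes at $\alpha$, and $F(0)=\pi$. Hence $F/P$
is a polynomial over $\cO$ with unit constant term, and
$v(P'(\alpha))=v(F'(\alpha))\ge a-1/e$. By \eqref{break}, we get
$u_{E/K}\ge a+1/e$. In particular $u_X\ge a$.
\end{proof}

\section{Hilbert's tenth problem}
In this section $k$ is finite, and $K_0$ is as in the Introduction. Since we
only consider points in local rings, a marked scheme can be given to an
algorithm as a finite list of affine charts. Each chart consists of equations,
and of a Boolean combination of equations which describes the marking.

\subsection{Computation of $u_X$}
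We use A.\ Robinson's theorem \cite{Rob} that the theory of algebraically
closed non-trivially valued fields eliminates quantifiers. It implies that the
truth of a first-order sentence about $R$, with parameters in the rings
$k[\varpi^{1/j}]$, can be decided by an algorithm.

\begin{lemma}\label{decide}
There is an algorithm which, given $X$, $m\in\Q_{\ge1}$ and $n$, decides
whether $X(\Lambda_{m,n})$ is empty.
\end{lemma}
\begin{proof}
We have $A/\pi^n=W_n(R)\otimes_{W_n(k)}\cO_K/\pi^n$, and $\cO_K/\pi^n$ is a
finite ring which we can compute. Hence $\Lambda_{m,n}$ is the cokernel of an
explicit matrix between finite free $W_n(R)$-modules. The entries of this
matrix, and the structure constants of the multiplication, lie in
$W_n(k[\varpi,\varpi^m])$. The ring operations of $W_n(R)=R^n$ are given by the
Witt polynomials. The residue map $\Lambda_{m,n}\to\bar k$ is given by an
explicit $k$-linear combination of residues of zeroth Witt coordinates. So the
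assertion $X(\Lambda_{m,n})\ne\emptyset$ translates effectively into a
first-order sentence about $R$ of the kind above.
\end{proof}

\begin{proposition}\label{semidecide}
Each of the relations $u_X>r$ and $u_X<r$, between a marked scheme $X$ and a
rational number $r>1$, is recursively enumerable.
\end{proposition}
\begin{proof}
By Theorem \ref{Main}, we have $u_X>r$ if and only if
$X(\Lambda_{m,n})=\emptyset$ for some rational $m>r$ and some $n$. By Lemma
\ref{decide} we can search for such a pair.

We have $u_X<r$ if and only if $X(\cO_E)\ne\emptyset$ for some finite separable
$E/K$ with $u_{E/K}<r$. Such a field $E$ is the completion of a finite
separable extension of $K_0$, and is separable over the henselization of that
extension. By Proposition \ref{approximation}, $X$ has an integral point over
this henselization. It therefore has one over a finite separable extension
$E_1/K_0$ which is dense in $E$. We can enumerate all triples consisting of a
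finite separable extension $E_1/K_0$, a place above $v$, and a point of $X$
over $E_1$. For each triple we check integrality and the marking, and compute
the break from the ramification groups of the Galois closure.
\end{proof}

Running the two searches in parallel for all $r$ proves Theorem
\ref{Computable}.

\subsection{Existential sentences}
In characteristic zero, marked schemes account for all existential sentences.

\begin{lemma}\label{sentences}
Assume $\operatorname{char}K=0$. From an existential sentence $\varphi$ in the
language of valued fields with constants in $K_0$, one can compute a marked
scheme $X$ such that, for every algebraic extension $L/K$, the sentence
$\varphi$ holds in $L$ if and only if $X(\cO_L)\ne\emptyset$.
\end{lemma}
\begin{proof}
Write $\varphi$ as $\exists x\,\psi(x)$, where $\psi$ is a Boolean combination
of conditions $f(x)=0$ and $v(f(x))\ge v(g(x))$. Partition the affine space
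over $K_0$ into smooth irreducible affine varieties $V$, on which each of the
polynomials involved vanishes either identically or nowhere. It suffices to
treat one $V$, and then take a disjoint union. On $V$, the formula $\psi$ is a
Boolean combination of conditions $v(h_j)\ge0$, where $h_1,\dots,h_s$ are
invertible functions.

By Hironaka's theorem \cite{Hir}, $V$ is a dense open subset of a smooth
projective variety $Y\subset\mathbb{P}^N_{K_0}$ on which the $h_j$ extend to
morphisms to $\mathbb{P}^1$. These properties can be checked effectively, so
$Y$ can be found by a search. Let $X$ be the closure of the graph of
$(h_1,\dots,h_s)$ in $\mathbb{P}^N\times(\mathbb{P}^1)^s$ over $K_0\cap\cO_K$.
The condition $v(h_j)\ge0$ says that the reduction of $h_j$ is not $\infty$.
Hence $\psi$ defines a marking of $X$.

For a finite extension $E/K$, the set $X(\cO_E)$ is open in $Y(E)$ for the
valuation topology, and its intersection with $V(E)$ is the set defined by
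$\psi$. As $Y$ is smooth, $V(E)$ is dense in $Y(E)$. This proves the assertion
for finite extensions, and the general case follows by taking a union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hilbert}]
For $m\notin\Sigma$, we have $X(\cO_{\Km})\ne\emptyset$ if and only if $u_X<m$.
By Propositions \ref{semidecide} and \ref{recursion} (i), this can be decided
with an oracle for $m$. This covers the problem (i), and Lemma \ref{sentences}
gives (ii) and (iii).

Conversely, let $E_1/K_0$ be a finite Galois extension, and let $f$ be the
minimal polynomial of a generator which is integral over $K_0\cap\cO_K$. Then
$f$ has a root in $\Km$, or equivalently in its valuation ring, if and only if
$u_{E_1K/K}\le m$. The numbers $u_{E_1K/K}$ are rational and can be computed.
They are dense in $(1,\infty)$, because the infimum in Proposition
\ref{example} is not attained. So each of the three problems allows us to
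approximate $m$ to any precision.

The last assertion follows from Propositions \ref{semidecide} and
\ref{recursion} (ii).
\end{proof}

\subsection{Algebraic numbers with bounded ramification}
Take $K=\Q_p$ and $K_0=\Q$. Let $M_m$ be the field of algebraic numbers all of
whose conjugates in $\bar\Q_p$ lie in $\Km$. It is the largest Galois extension
of $\Q$ whose upper breaks at $p$ are at most $m$.

We need the following theorem of Moret-Bailly (\cite{MB89}, Thm.\ 1.3). Let $V$
be a smooth geometrically irreducible variety over a number field $F$. For $w$
in a finite set of places, let $L_w/F_w$ be a finite Galois extension with
$V(L_w)\ne\emptyset$. Then $V$ has a point over a finite extension $F'/F$ such
that each $F'\otimes_FL_w$ is a product of copies of $L_w$.

\begin{corollary}\label{global}
If $m>1$ is a computable number outside $\Sigma$, there is an algorithm which
decides whether a system of polynomial equations over $\Q$ has a solution in
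$M_m$.
\end{corollary}
\begin{proof}
By stratifying, we reduce to a smooth irreducible affine variety $V$ over $\Q$.
Let $F=\Q(\gamma)$ be the algebraic closure of $\Q$ in its coordinate ring, so
that $V$ is geometrically irreducible over $F$. We claim that
$V(M_m)\ne\emptyset$ if and only if the function $\gamma$ takes $[F:\Q]$
distinct values on $V(\Km)$. The latter condition is an existential sentence,
so the corollary will follow from Theorem \ref{Hilbert}.

A point of $V(M_m)$ gives an embedding $F\to M_m$. Every embedding
$F\to\bar\Q_p$ extends to $M_m$, and the extension has image in $\Km$. This
proves one implication. Conversely, if the condition holds, then for each place
$w$ of $F$ above $p$ there is a finite Galois extension $L_w\subset\Km$ of
$F_w$ over which the $F$-variety $V$ has a point. The field $F'$ given by
Moret-Bailly's theorem embeds into $M_m$.
\end{proof}

\section{Appendix}
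We prove here the elementary fact about real numbers used in Section 4. An
oracle for a real number supplies rational approximations to it with any
prescribed precision.

\begin{proposition}\label{recursion}
Let $(u_j)_{j\ge1}$ be a sequence in $[1,\infty]$. Assume that the relations
$u_j>r$ and $u_j<r$, between $j$ and a rational number $r>1$, are recursively
enumerable.

\noindent
$\mathrm{(i)}$ If a real number $m>1$ differs from every $u_j$, then the set
$\{j\mid u_j<m\}$ is decidable with an oracle for $m$.

\noindent
$\mathrm{(ii)}$ Every open interval in $(1,\infty)$ contains a computable
number which differs from every $u_j$.
\end{proposition}
\begin{proof}
(i) Search for a rational number $r>1$ such that $u_j<r<m$ or $m<r<u_j$. Since
$u_j\ne m$, exactly one of the two searches succeeds.

(ii) Let $I_0$ be a non-degenerate closed interval with rational endpoints
inside the given interval. Suppose $I_{j-1}=[a,b]$ has been constructed. At
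least one of the inequalities
\[ u_j>\frac{2a+b}3,\qquad u_j<\frac{a+2b}3 \]
holds, so a parallel search confirms one of them. Let $I_j$ be the closed left
third of $I_{j-1}$ in the first case, and the closed right third in the second.
Then $u_j\notin I_j$. The unique point of $\bigcap_jI_j$ is computable and
differs from every $u_j$.
\end{proof}

\end{document}
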